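\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\pre}{\mathit{pre}^*}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\cell}{\mathit{cell}}
\newcommand{\head}{\mathit{head}}
\newcommand{\seen}{\mathit{read}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}

\title{The Complexity of Verifying Observation Protocols:\\ A Short Proof}
\author{Claude}
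\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Observation protocols [Angluin et al., Distributed Computing, 2007] are population protocols in which an agent is not affected by being observed. The correctness problem asks whether a given protocol computes a given quantifier-free Presburger predicate. It was shown in [Esparza et al., Distributed Computing, 2021] that the problem is \PSPACE-complete when observation is immediate and $\Pi_2^p$-complete when it is delayed, and that the same holds for correctness on a single input. We give a short, self-contained proof of all four results. One argument, valid for both models, shows that a protocol with $n$ states converges to a value on an input if and only if it does so after the multiplicity of every input symbol is capped at $n^4$. The upper bounds then only concern polynomially many agents. Each lower bound comes from a protocol with four rules.
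\end{abstract}

\section{Introduction}

Population protocols \cite{AADFP06} describe a crowd of anonymous finite-state agents that must find out something about the distribution of their inputs. Every agent holds an opinion, $0$ or $1$, which may change as it interacts with others. A protocol computes a predicate if, on every input and under every fair schedule, all opinions eventually settle on the value of the predicate. Checking this is a statement about infinitely many systems, one for each input. For general protocols it is decidable, but at least as hard as reachability in Petri nets \cite{EGLM17}.

Angluin et al.\ \cite{AAER07} introduced two models in which information flows in one direction and the sender never changes its state. In \emph{immediate observation} (IO) protocols, an agent reacts to the current state of another agent. In \emph{delayed observation} (DO) protocols, it reacts to a message that may have been sent long ago. The main theorem of Esparza, Jaax, Raskin and Weil-Kennedy \cite{EJRW21} says that correctness is \PSPACE-complete for IO and $\Pi_2^p$-complete for DO, whether one asks about all inputs or about one. Their upper bounds rest on a theory of reachability in these models. It consists of Pruning, Shortening and Closure Theorems, and reaches DO through an auxiliary model without messages.

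In this paper we prove the same theorem without building that theory. We keep one idea from it, a way of rerouting agents that also appears in work on guarded protocols \cite{AJK16}, and apply it directly to the executions of both models. With the pigeonhole principle it shows that copies of an input symbol beyond the first $n^4$ never matter, where $n$ is the number of states. After this step the IO bound is an application of Savitch's theorem. The DO bound needs two more observations. Shortest executions have polynomial length, and a protocol that can reach a stable consensus can also reach one whose stability is checkable in polynomial time.

The predicate enters the upper bounds only through one satisfiability test. So we handle arbitrary quantifier-free formulas with binary constants, whereas the upper bounds of \cite{EJRW21} are worked out for predicates supplied as counting constraints. We also simplify both reductions, and each of them treats the two correctness problems with a single protocol. Table~\ref{tab:compare} compares the proofs. Besides Savitch's theorem, we quote only two textbook complete problems and the fact that quantifier-free Presburger satisfiability is in \NP.

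\begin{table}[ht]
\caption{Ingredients of the two proofs}
\label{tab:compare}
\begin{center}
\small
\begin{tabular}{|p{3.2cm}|p{6.3cm}|p{5cm}|}
\hline
\textbf{Task} & \textbf{Esparza et al.\ \cite{EJRW21}} & \textbf{This paper} \\ \hline
Changing the number of agents & Well-structured, realizable and compatible histories; message-free model; Pruning Theorems & One lemma on ordinary executions (Lemma~\ref{lem:resize}) \\ \hline
Bounding the input & Counting constraints with two norms; Closure Theorems & Pigeonhole principle (Lemma~\ref{lem:pre}) \\ \hline
Reachability in DO & Shortening Theorems for aggregated length & Deleting loops (Lemma~\ref{lem:short}) \\ \hline
Stability in DO & Saturated configurations; maximum flow & Closed sets (Lemma~\ref{lem:closed}) \\ \hline
\PSPACE-hardness & Machine simulation, then a product with counting protocols & Four rules (Theorem~\ref{thm:io-hard}) \\ \hline
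$\Pi_2^p$-hardness & Circuit evaluation protocol, extended with a failure state & Four rules (Theorem~\ref{thm:do-hard}) \\ \hline
\end{tabular}
\end{center}
\end{table}

Section~\ref{sec:models} defines the models and states the theorem. Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:cutoff} proves the Cutoff Theorem, from which Section~\ref{sec:upper} derives the upper bounds. Section~\ref{sec:related} traces the origin of the ideas we use.

\section{Protocol Models}\label{sec:models}

\subsection{Multisets and populations}

A \emph{multiset} on a finite set $E$ is a vector of $\N^E$. We identify $e \in E$ with its unit vector, so that $C+e$ is $C$ with one more copy of $e$. A \emph{population} is a multiset with at least two elements.

\subsection{Observation Models}

\begin{definition}[\cite{AAER07}]
A protocol has a finite set $Q$ of \emph{states}, a finite \emph{input alphabet} $\Sigma$, an input map $\iota\colon \Sigma \to Q$ and an output map $o \colon Q \to \{0,1\}$. Its remaining components depend on the model.
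\begin{itemize}
\item An \emph{IO protocol} has a function $\delta\colon Q\times Q \to Q$. A \emph{configuration} is a population on $Q$, whose elements are called \emph{agents}. In a \emph{step}, an agent in a state $p$ observes another agent in a state $r$ and moves to $p'=\delta(p,r)$, while the observed agent stays in $r$. We write $p \trans{r} p'$.
\item A \emph{DO protocol} has a finite set $M$ of \emph{messages} and functions $\mu\colon Q \to M$ and $\delta\colon Q \times M \to Q$. A configuration is a population on $Q$ together with a multiset on $M$, the \emph{pool}. In a \emph{send step}, an agent in a state $r$ adds $\mu(r)$ to the pool and stays in $r$. In a \emph{receive step}, an agent in a state $p$ takes a message $m$ from the pool, possibly one of its own, and moves to $\delta(p,m)$.
\end{itemize}
Both models also allow idle steps, which change nothing.
\end{definition}

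Throughout, $n=|Q|$. Adding an unused state if necessary, we assume $n \geq 2$.

An \emph{execution} is a sequence of configurations linked by steps, and $C \reach C'$ means that some execution leads from $C$ to $C'$. When we discuss an execution, we give names to its agents and to its individual messages, in any way consistent with the steps. An infinite execution is \emph{fair} if every configuration that is reachable from infinitely many of its positions occurs in it infinitely often. A configuration is a \emph{$b$-consensus} if all its agents are in states with output $b$. An execution \emph{converges to $b$} if all but finitely many of its positions hold a $b$-consensus.

An \emph{input} is a population $D$ on $\Sigma$. Its initial configuration is $I(D)=\sum_{\sigma} D(\sigma)\,\iota(\sigma)$, with an empty pool. A protocol \emph{computes} a predicate $\varphi$ if, for every input $D$, all fair executions from $I(D)$ converge to $\varphi(D)$.

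\subsection{The Correctness Problem}

A \emph{quantifier-free Presburger predicate} is a Boolean combination of atoms $\sum_\sigma a_\sigma D(\sigma) < a$ and $\sum_\sigma a_\sigma D(\sigma) \equiv a \pmod c$ with integer constants. Protocols are given by their tables, and all numbers in predicates and inputs are written in binary.

\begin{quote}
\underline{Correctness problem}\\
\textbf{Given:} a protocol $\PP$ and a quantifier-free Presburger predicate $\varphi$.\\
\textbf{Decide:} whether $\PP$ computes $\varphi$.

\medskip
\underline{Single-instance correctness problem}\\
\textbf{Given:} a protocol $\PP$, an input $D$ and $b\in\{0,1\}$.\\
\textbf{Decide:} whether every fair execution from $I(D)$ converges to $b$.
\end{quote}

\begin{theorem}[Esparza et al.\ \cite{EJRW21}]\label{thm:main}
Both problems are \PSPACE-complete for IO protocols and $\Pi_2^p$-complete for DO protocols.
\end{theorem}

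Theorems \ref{thm:io-hard}, \ref{thm:do-hard}, \ref{thm:io-upper} and \ref{thm:do-upper} below together prove this.

\subsection{Correctness as a Reachability Problem}

Let $\ZZ$ be the set of populations on $Q$. These are all the configurations of an IO protocol, and the configurations of a DO protocol whose pool is empty. In both models we call them \emph{zero-message configurations}. We use three facts.

\begin{itemize}
\item[(F1)] Every configuration can reach at least one, and only finitely many, elements of $\ZZ$. Indeed, any agent can receive any message, and the number of agents never changes.
\item[(F2)] If $Z\in\ZZ$ can reach $C$, then it can reach the element of $\ZZ$ with the same agents as $C$. Just omit the send steps of the messages left in the pool.
\item[(F3)] Every finite execution extends to a fair one. List the configurations so that each is listed infinitely often. For each entry in turn, take an idle step and then go to that entry if it is still reachable.
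\end{itemize}

For $X\subseteq \ZZ$ let $\overline{X}=\ZZ\setminus X$, and let $\pre(X)$ be the set of elements of $\ZZ$ that can reach $X$. Let $\Con_b\subseteq\ZZ$ be the set of zero-message $b$-consensuses, and put
\[
\St_b=\overline{\pre\bigl(\overline{\Con_b}\bigr)}, \qquad
W_b=\overline{\pre\bigl(\overline{\pre(\St_b)}\bigr)} .
\]
By (F2), $\St_b$ consists of the \emph{stable} $b$-consensuses in $\ZZ$, those from which only $b$-consensuses are reachable. The set $W_b$ contains $Z$ if and only if every zero-message configuration reachable from $Z$ can reach $\St_b$. The following criterion is standard.

\begin{proposition}\label{prop:criterion}
All fair executions from $Z\in\ZZ$ converge to $b$ if and only if $Z\in W_b$.
\end{proposition}
\begin{proof}
Let $Z\in W_b$ and take a fair execution from $Z$. By (F1), each of its configurations can reach $\St_b$, and one element of $\St_b$ is reachable from infinitely many positions. The execution visits this element, and so converges to $b$.

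Conversely, suppose that all fair executions from $Z$ converge to $b$, and let $Z\reach Z'\in\ZZ$. Extend this to a fair execution by (F3). By (F1), some $Y\in\ZZ$ is reachable from infinitely many positions, and hence from $Z'$. Every configuration reachable from $Y$ then occurs infinitely often, and so is a $b$-consensus. Thus $Z'\reach Y\in\St_b$.
\end{proof}

\section{Lower Bounds for Observation Models}\label{sec:lower}

Both reductions take an instance of a hard problem and construct, in polynomial time, a protocol whose input symbols are some of its states, with $\iota$ the inclusion. Let $D_0$ be the input that contains each symbol once. We show:
\begin{itemize}
\item[(i)] if the instance is positive, then $I(D_0)\notin W_0$;
\item[(ii)] if it is negative, then $I(D)\in W_0$ for every input $D$.
\end{itemize}
By Proposition~\ref{prop:criterion}, this reduces the complement of the hard problem to both correctness problems at once. For one take the constant predicate $0$, and for the other the input $D_0$ and $b=0$. In both protocols, an agent keeps its state whenever no rule applies.

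\subsection{Correctness of IO Protocols is \PSPACE-hard}

\begin{theorem}\label{thm:io-hard}
Both correctness problems are \PSPACE-hard for IO protocols.
\end{theorem}
\begin{proof}
We are given a deterministic Turing machine and a number $s\geq 1$ in unary. The machine starts on cell $1$ of a blank tape in control state $u_0$, and its accepting state $u_{\mathit{acc}}$ has no transitions. It is \PSPACE-complete to decide whether it reaches $u_{\mathit{acc}}$ without leaving the cells $1,\ldots,s$.

\medskip\noindent\textbf{States.} For every cell $i$, tape symbol $\gamma$ and control state $u$ there are states $\cell(i,\gamma)$, $\head(i,u)$ and $\seen(i,u,\gamma)$. The first has the \emph{role} ``cell $i$'', and the other two have the role ``head''. One further state $\bot$ has no role. The input symbols are $\head(1,u_0)$ and the states $\cell(i,\text{blank})$, one for each role. Only the states $\head(i,u_{\mathit{acc}})$ have output $1$.

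\medskip\noindent\textbf{Transitions.} For every machine transition $(u,\gamma)\mapsto(u',\gamma',d)$, where $d=\pm1$, and every $i$ such that $i$ and $i+d$ lie in $\{1,\ldots,s\}$:
\begin{itemize}
\item[(1)] $\head(i,u)\trans{\cell(i,\gamma)}\seen(i,u,\gamma)$;
\item[(2)] $\cell(i,\gamma)\trans{\seen(i,u,\gamma)}\cell(i,\gamma')$;
\item[(3)] $\seen(i,u,\gamma)\trans{\cell(i,\gamma')}\head(i+d,u')$.
\end{itemize}
In addition, for all states $p$ and $r$:
\begin{itemize}
\item[(4)] $p\trans{r}\bot$ if $r=\bot$, or if $p$ and $r$ have the same role.
\end{itemize}

\noindent\textbf{Proof of the reduction.} From $I(D_0)$ each role is played by exactly one agent, so (4) never applies. At most one step that changes a state is enabled at any time. These steps come in the order (1), (2), (3), with (2) skipped if $\gamma=\gamma'$, and each such round performs one step of the machine. If the machine accepts, the protocol therefore reaches a configuration that contains output $1$ and never changes again. This proves (i).

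Suppose that the machine does not accept. If $D\leq D_0$, every execution from $I(D)$ is also an execution from $I(D_0)$ in which the extra agents do nothing. So output $1$ never appears. Otherwise two agents of $I(D)$ share a role, and every reachable configuration contains two such agents or an agent in $\bot$. Rule (4) can then take all agents to $\bot$, which is a stable $0$-consensus. This proves (ii).
\end{proof}

\subsection{Correctness of DO Protocols is $\Pi_2^p$-hard}

\begin{theorem}\label{thm:do-hard}
Both correctness problems are $\Pi_2^p$-hard for DO protocols.
\end{theorem}
\begin{proof}
It is $\Sigma_2^p$-complete to decide whether a sentence $\exists \vec x\,\forall \vec y\;\psi$ is true, where $\psi$ is a nonempty disjunction of terms $\ell_{k,1}\wedge\ell_{k,2}\wedge\ell_{k,3}$ of three literals \cite{Sto76,Wra76}. In our protocol the values of $\vec x$ are chosen once, and the values of $\vec y$ can change whenever some term is reported to be true.

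\medskip\noindent\textbf{States and messages.} The states are the literals, a state $?_i$ for each variable $x_i$, and \emph{checker} states $(k,0),\ldots,(k,3)$ for each term $k$. The states $(k,3)$ are called \emph{alarms}, and only they have output $1$. Every state sends its own name as its message. The input symbols are the states $?_i$, the positive literals $y_i$, and the states $(k,0)$.

\medskip\noindent\textbf{Transitions.}
\begin{itemize}
\item[(1)] An agent in $?_i$ moves to $x_i$ on receiving $?_i$, and to $\neg x_i$ on receiving anything else.
\item[(2)] An agent in $x_i$ moves to $\neg x_i$ on receiving $\neg x_i$.
\item[(3)] An agent in $y_i$ or $\neg y_i$ moves to the opposite literal on receiving an alarm.
\item[(4)] An agent in $(k,j)$ moves to $(k,j+1)$ if $j<3$ and it receives $\ell_{k,j+1}$. On any other message it moves to $(k,0)$.
\end{itemize}

\noindent\textbf{Proof of the reduction.} Say that an agent $a$ \emph{hears} an agent $a'$, possibly itself, if $a'$ sends a message and $a$ receives it at once. This keeps an empty pool empty, and a checker that hears itself is reset to $(k,0)$. Say that $Z\in\ZZ$ \emph{fixes} an assignment $\alpha$ of $\vec x$ if no agent of $Z$ is in a state $?_i$ and all $x$-literals occupied in $Z$ are true under $\alpha$. From such a configuration no agent in an $x$-literal ever moves, because a first use of (2) would need $x_i$ and $\neg x_i$ to be both true.

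\smallskip\noindent\emph{The sentence is true.} Let $\alpha$ be a witness. From $I(D_0)$ we reach a configuration $Z$ that fixes $\alpha$, by letting each agent $?_i$ hear either itself or a checker. In every zero-message configuration reachable from $Z$, the occupied literals form an assignment of all variables that extends $\alpha$. This assignment satisfies some term. The checker of that term can hear itself and then the three literals, and so reach an alarm. Hence $Z$ cannot reach $\St_0$, which proves (i).

\smallskip\noindent\emph{The sentence is false.} For (ii) it suffices to show that every $Z\in\ZZ$ can reach $\St_0$. First let all agents in the states $?_i$ hear themselves. Then, for each occupied state $\neg x_i$, let all agents in $x_i$ hear an agent in $\neg x_i$. The resulting configuration fixes some $\alpha$. If it lies in $\St_0$, we are done. Otherwise it can reach a zero-message configuration with an agent in an alarm.

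Choose an assignment $\beta$ of $\vec y$ such that $\psi(\alpha,\beta)$ is false. Let every agent whose $y$-literal is false under $\beta$ hear the alarm, and then reset all checkers. Now the pool is empty and all occupied literals are true under $(\alpha,\beta)$. Until the next alarm no agent in a literal can move, so only true literals are sent. But to reach an alarm, a checker must receive all three literals of its term, and one of them is false. So there is no next alarm, and we have reached $\St_0$.
\end{proof}

\section{Reachability in Observation Models: The Cutoff Theorem}\label{sec:cutoff}

Everything in this section holds for both models. We first show that a group of agents with a common origin and a common destination can be given any size from $n$ upwards.

\begin{lemma}[Resizing]\label{lem:resize}
Consider an execution from $Z\in\ZZ$ to $Z'\in\ZZ$, and a nonempty set $B$ of agents that all start in $p$ and end in $q$. Then for every $j\geq n$,
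\[
Z+(j-|B|)\,p\;\reach\;Z'+(j-|B|)\,q .
\]
\end{lemma}
\begin{proof}
Write $a(t)$ for the state of agent $a$ after $t$ steps. Let $r$ be a state visited by some agent of $B$. Let $f$ and $l$ be the first and last times at which an agent of $B$ is in $r$, and pick $a,a'\in B$ with $a(f)=r=a'(l)$. A \emph{guard of $r$} is a new agent whose state at time $t$ is to be
\[
a(t)\ \text{ if } t\leq f, \qquad r\ \text{ if } f\leq t\leq l, \qquad a'(t)\ \text{ if } t\geq l .
\]
Every guard starts in $p$ and ends in $q$. Replace $B$ by $j$ guards, at least one for each state visited by $B$. This is possible because $j\geq n$. The other agents keep their sequences of states.

Let $A_t$ be the set of agents of the new population that are to change state at step $t$. By construction:
\begin{itemize}
\item[(a)] Every agent of $A_t$ makes the same change as the one agent that moves in the original step $t$.
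\item[(b)] If an original agent is in $r$ both before and after step $t$, then so is some agent of the new population. This is the same agent if it is not in $B$, and a guard of $r$ otherwise.
\end{itemize}
We realize the prescribed states by replacing the original steps in order.

In an IO protocol, the agent observed at step $t$ stays in its state $r$. By (b), some agent outside $A_t$ is in $r$. The agents of $A_t$ observe it one after another, and by (a) they move as prescribed.

In a DO protocol, the pool is empty at both ends, so every message is sent at some step $t$ and received at some step $t'>t$. The sender stays in its state during step $t$, and (b) provides an agent in that state. We replace step $t$ by letting this agent send $|A_{t'}|$ copies of the message, and step $t'$ by letting each agent of $A_{t'}$ receive one. By (a) they move as prescribed, and no message is left at the end.
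\end{proof}

\begin{example}
Suppose that a hundred agents travel one at a time from $p$ through $r$ to $q$, and that each is observed while in $r$. Simply deleting one of them would destroy an observation. A guard of $r$ arrives with the first and leaves with the last, so it serves all hundred observers.
\end{example}

\begin{definition}
A number $k\geq1$ is a \emph{cutoff} for $X\subseteq\ZZ$ if, for all $Z\in\ZZ$ and all states $p$ with $Z(p)\geq k$,
\[
Z\in X \iff Z+p\in X .
\]
\end{definition}

A set and its complement have the same cutoffs.

\begin{lemma}\label{lem:pre}
If $k\geq n$ is a cutoff for $X$, then $nk$ is a cutoff for $\pre(X)$.
\end{lemma}
\begin{proof}
Let $Z(p)\geq nk$. Suppose that $Z\reach Z'\in X$. Among the agents that start in $p$, at least $k$ end in a common state $q$. Enlarging this group by one with Lemma~\ref{lem:resize} gives $Z+p\reach Z'+q$. Since $Z'(q)\geq k$, we have $Z'+q\in X$.

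Suppose now that $Z+p\reach Z'\in X$. More than $nk$ agents start in $p$, so at least $k+1$ of them end in a common state $q$. As $k\geq n$, Lemma~\ref{lem:resize} lets us shrink this group by one, which gives $Z\reach Z'-q$. Since $(Z'-q)(q)\geq k$, we have $Z'-q\in X$.
\end{proof}

For an input $D$, define $\widehat D$ by $\widehat D(\sigma)=\min\{D(\sigma),n^4\}$. It is again an input, because $n^4\geq2$.

\begin{theorem}[Cutoff]\label{thm:cutoff}
For every IO or DO protocol, every input $D$ and every $b\in\{0,1\}$, we have $I(D)\in W_b$ if and only if $I(\widehat D)\in W_b$.
\end{theorem}
\begin{proof}
Membership in $\Con_b$ depends only on which states are occupied, so $n$ is a cutoff for $\Con_b$. Three applications of Lemma~\ref{lem:pre} give the cutoffs $n^2$ for $\St_b$, then $n^3$ for $\pre(\St_b)$, and finally $n^4$ for $W_b$. One obtains $I(D)$ from $I(\widehat D)$ by repeatedly adding an agent to a state that already holds at least $n^4$ agents.
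\end{proof}

\section{Upper Bounds for Observation Models}\label{sec:upper}

The \emph{unary problem} is to decide whether $Z\in W_b$, given a protocol, a bit $b$, and a configuration $Z\in\ZZ$ written in unary. It is the only problem left to solve.

\begin{lemma}\label{lem:unary}
If the unary problem for one of the two models is in \PSPACE{} (respectively, in $\Pi_2^p$), then so are both correctness problems for that model.
\end{lemma}
\begin{proof}
We use Proposition~\ref{prop:criterion} and Theorem~\ref{thm:cutoff}. For a single input $D$, test whether $I(\widehat D)\in W_b$. This configuration has at most $|\Sigma|\,n^4$ agents.

For all inputs, the protocol fails to compute $\varphi$ if and only if there are a bit $b$ and an input $E$ with all entries at most $n^4$ such that
\begin{itemize}
\item[(a)] some input $D$ satisfies $\widehat D=E$ and $\varphi(D)=b$, and
\item[(b)] $I(E)\notin W_b$.
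\end{itemize}
The equation $\widehat D=E$ says that $D(\sigma)=E(\sigma)$ where $E(\sigma)<n^4$, and that $D(\sigma)\geq n^4$ elsewhere. So (a) asks whether a quantifier-free Presburger formula of polynomial size has a solution in the natural numbers. This problem is in \NP, also with binary constants \cite{BT76,Haa18}. Guessing $b$, $E$ and a certificate for (a), and then testing (b), puts incorrectness in \PSPACE{} (respectively, in $\Sigma_2^p$).
\end{proof}

\subsection{Correctness of IO Protocols is in \PSPACE}

\begin{theorem}\label{thm:io-upper}
Both correctness problems for IO protocols are in \PSPACE.
\end{theorem}
\begin{proof}
We solve the unary problem. Configurations with as many agents as $Z$ fit in polynomial space. Reachability between them can be decided by guessing one step at a time, and so is in \PSPACE{} by Savitch's theorem \cite{Sav70}. Now $Z\in W_b$ says that for every $Z_1$ reachable from $Z$ there is a $Z_2$ reachable from $Z_1$ such that every $Z_3$ reachable from $Z_2$ is a $b$-consensus. Three nested loops over configurations check this in polynomial space.
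\end{proof}

\subsection{Correctness of DO Protocols is in $\Pi_2^p$}

We use the same three quantifiers. The first lemma below gives each of them short witnesses, and the second removes the innermost one. Fix a DO protocol.

\begin{lemma}\label{lem:short}
If $Z,Z'\in\ZZ$ have $N$ agents and $Z\reach Z'$, then some execution from $Z$ to $Z'$ has at most $2Nn^2$ steps.
\end{lemma}
\begin{proof}
Take a shortest execution. For each $m\in M$, let the agent that first sends $m$ send all later copies of $m$ right away. Sending changes no state and messages only become available earlier, so this is still a shortest execution from $Z$ to $Z'$. At most $n$ different messages can be sent. The execution therefore consists of at most $n$ blocks of sends, each followed by a possibly empty block of receives.

Within one block of receives, no agent returns to a state it has already had in that block. Otherwise we could delete its receive steps along this loop, together with the sends of the messages they consume. Nobody sends during the block, so no other step is affected and the execution becomes shorter. Hence there are at most $nN(n-1)$ receives in total, and equally many sends.
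\end{proof}

\paragraph{Closed sets.} Call $S\subseteq Q$ \emph{closed} if $\delta(p,\mu(r))\in S$ for all $p,r\in S$. Let $\Cl_b$ be the set of all $Z\in\ZZ$ whose occupied states lie in a closed set of states with output $b$. Membership in $\Cl_b$ is decidable in polynomial time. Start from the occupied states, add states $\delta(p,\mu(r))$ until the set is closed, and inspect the outputs.

\begin{lemma}\label{lem:closed}
$\pre(\St_b)=\pre(\Cl_b)$.
\end{lemma}
\begin{proof}
If the pool is empty and all agents are in a closed set $S$, then from there on all agents stay in $S$ and all messages lie in $\mu(S)$. So $\Cl_b\subseteq\St_b$.

It remains to show that every $Z\in\St_b$ can reach $\Cl_b$. By (F1), the zero-message configurations reachable from $Z$ form a finite graph under $\reach$. Choose $Y$ in a bottom strongly connected component of this graph, and let $S$ be the set of states occupied somewhere in that component. They all have output $b$, since $Z$ is stable.

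Let $p,r\in S$, and let $Y_p,Y_r$ be configurations of the component that occupy $p$ and $r$. At $Y_r$, send $\mu(r)$. Leave this message in the pool while following an execution from $Y_r$ to $Y_p$, and then deliver it to an agent in $p$. The result is a zero-message configuration that occupies $\delta(p,\mu(r))$. It is reachable from $Y_r$, so it belongs to the component. Hence $S$ is closed, and $Z\reach Y\in\Cl_b$.
\end{proof}

\begin{theorem}\label{thm:do-upper}
Both correctness problems for DO protocols are in $\Pi_2^p$.
\end{theorem}
\begin{proof}
We solve the unary problem for a configuration $Z$ with $N$ agents. Call an execution \emph{short} if it has at most $2Nn^2$ steps. By Lemmas~\ref{lem:short} and~\ref{lem:closed}, $Z\in W_b$ if and only if
\begin{quote}
for every short execution from $Z$ to some $Z'\in\ZZ$, there is a short execution from $Z'$ that ends in $\Cl_b$.
\end{quote}
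Both quantifiers range over objects of polynomial size, and what remains can be checked in polynomial time. This is a $\Pi_2^p$ condition.
\end{proof}

\section{Related models and approaches}\label{sec:related}

The closest work is \cite{EJRW21}. Its IO results build on \cite{EGMW18}, which gave an exponential-space upper bound, and on \cite{ERW19}, which lowered the bound to \PSPACE. Proposition~\ref{prop:criterion} is the criterion used in \cite{EJRW21}. Our guards are the trajectories from the pruning lemma of \cite{ERW19,EJRW21}. The same construction appears earlier as ``flooding with evacuation'' in the work of Au{\ss}erlechner, Jacobs and Khalimov on guarded protocols \cite{AJK16}, which extends a construction of Emerson and Kahlon \cite{EK00}. Lemma~\ref{lem:resize} adds that guards can also supply messages, and that one statement covers both growing and shrinking a group.

Truncating configurations and cloning agents go back to the study of expressive power in \cite{AAER07}. Weil-Kennedy's thesis \cite{WK23} extends the \PSPACE{} bound for IO to general expressions built from Boolean and reachability operators. Van Bergerem et al.\ \cite{BGKMWW24} propagate truncation thresholds through such expressions for IO protocols with data, and obtain an exponential-space bound for that richer model. Sets with a cutoff correspond to the $K$-blind sets that Waldburger et al.\ \cite{WWGS24} use to verify hyperproperties of IO protocols. Lemma~\ref{lem:pre} is an elementary instance of this method. These two papers do not treat delayed observation, and we know of no other proof of the DO bounds than that of \cite{EJRW21}.

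Lemma~\ref{lem:short} shares with the Shortening Theorem of \cite{EJRW21} the idea of removing loops between the moments at which something new becomes observable. The cutoff lets us afford a length that depends on the number of agents, so we need not move agents in batches. Lemma~\ref{lem:closed} takes the place of the saturation and flow argument of \cite{EJRW21}, which also keeps messages in reserve. The computation of a closed set resembles the coverability algorithm for reconfigurable broadcast networks \cite{DSTZ12}.

Our reductions borrow two ideas from \cite{EJRW21}. One is the handshake between a head agent and a cell agent. The other is to let output $1$ unlock the universal variables.

\section{Conclusion}

We have proved Theorem~\ref{thm:main} in full from one resizing argument, two short lemmas on delayed observation, and two small protocols. The Cutoff Theorem also explains why all inputs are no harder than one. Every input behaves like one with polynomially many agents, and such an input can be guessed at no cost in either complexity class.

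The proof does not recover the finer structural results of \cite{EJRW21}, such as the additive norm bounds of the Closure Theorems, which the main theorem turns out not to need. Nor does it concern the separate results of that paper on transmission models. We have not tried to optimize the exponent in $n^4$, and the best cutoff for each model would be of interest for checking protocols with finite-state tools.

\begin{thebibliography}{99}

\bibitem{AADFP06}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing}, 18(4):235--253, 2006.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing}, 20(4):279--304, 2007.

\bibitem{AJK16}
S.~Au{\ss}erlechner, S.~Jacobs, and A.~Khalimov.
Tight cutoffs for guarded protocols with fairness.
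In \emph{VMCAI}, 2016. arXiv:1505.03273.

\bibitem{BGKMWW24}
S.~van Bergerem, R.~Guttenberg, S.~Kiefer, C.~Mascle, N.~Waldburger, and C.~Weil-Kennedy.
Verification of population protocols with unordered data.
In \emph{ICALP}, 2024. arXiv:2405.00921.

\bibitem{BT76}
I.~Borosh and L.~B. Treybig.
Bounds on positive integral solutions of linear Diophantine equations.
\emph{Proceedings of the AMS}, 55(2):299--304, 1976.

\bibitem{DSTZ12}
G.~Delzanno, A.~Sangnier, R.~Traverso, and G.~Zavattaro.
On the complexity of parameterized reachability in reconfigurable broadcast networks.
In \emph{FSTTCS}, 2012.

\bibitem{EK00}
E.~A. Emerson and V.~Kahlon.
Reducing model checking of the many to the few.
In \emph{CADE}, 2000.

\bibitem{EGLM17}
J.~Esparza, P.~Ganty, J.~Leroux, and R.~Majumdar.
Verification of population protocols.
\emph{Acta Informatica}, 54(2):191--215, 2017.

\bibitem{EGMW18}
J.~Esparza, P.~Ganty, R.~Majumdar, and C.~Weil-Kennedy.
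Verification of immediate observation population protocols.
In \emph{CONCUR}, 2018. arXiv:1807.06071.

\bibitem{EJRW21}
J.~Esparza, S.~Jaax, M.~Raskin, and C.~Weil-Kennedy.
The complexity of verifying population protocols.
\emph{Distributed Computing}, 34(2):133--177, 2021. arXiv:1912.06578.

\bibitem{ERW19}
J.~Esparza, M.~Raskin, and C.~Weil-Kennedy.
Parameterized analysis of immediate observation Petri nets.
In \emph{Petri Nets}, 2019. arXiv:1902.03025.

\bibitem{Haa18}
C.~Haase.
A survival guide to Presburger arithmetic.
\emph{ACM SIGLOG News}, 5(3):67--82, 2018.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{Sto76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem{WWGS24}
N.~Waldburger, C.~Weil-Kennedy, P.~Ganty, and C.~S\'anchez.
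Temporal hyperproperties for population protocols.
arXiv:2410.11572, 2024.

\bibitem{WK23}
C.~Weil-Kennedy.
\emph{Observation Petri Nets}.
PhD thesis, Technical University of Munich, 2023.

\bibitem{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
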